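\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\usepackage[top=25truemm,bottom=25truemm,left=25truemm,right=25truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\def\Cok{\operatorname{Coker}}
\def\ct{\operatorname{ct}}
\def\D{\mathrm{D}}
\def\depth{\operatorname{depth}}
\def\E{\mathcal{E}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\FF{\mathbb{F}}
\def\ge{\geqslant}
\def\grade{\operatorname{grade}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\le{\leqslant}
\def\lten{\otimes^{\mathbf{L}}}
\def\m{\mathfrak{m}}
\def\one{\mathbf{1}}
\def\p{\mathfrak{p}}
\def\pd{\operatorname{pd}}
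\def\RHom{\operatorname{\mathbf{R}Hom}}
\def\syz{\Omega}
\def\tr{\operatorname{Tr}}
\def\trace{\operatorname{tr}}
\def\W{\mathcal{W}}
\def\xx{\boldsymbol{x}}
\def\ZZ{\mathbb{Z}}

\begin{document}
\allowdisplaybreaks
\title{Ext modules containing modules of finite projective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a commutative noetherian ring $R$, a theorem of Auslander says that $\Ext^1_R(N,R)$ contains no nonzero projective module. Otake proved that $\Ext^2_R(N,R)$ contains no nonzero module of projective dimension less than two, and asked whether the analogous statement holds in each degree $n$. We show that it fails for every $n\ge3$. In fact, no lower bound tending to infinity with $n$ is valid: over a certain quotient singularity, a single quotient by a system of parameters embeds in Ext modules of all positive degrees. We also prove a new positive result for $n\ge4$, and show that the optimal lower bounds for $n=1,\dots,5$ are $1,2,2,3,3$.
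\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Which modules can occur inside an Ext module? This problem goes back to Auslander \cite{Aus}, and it underlies the grade conditions of Auslander--Bridger theory \cite{AB}. In this paper, rings are commutative and noetherian, and modules are finitely generated. For a ring $R$ and an integer $n>0$, following Otake \cite{Ota}, we write $\E_n^{\mathrm{s}}(R)$ for the category of $R$-modules that embed in $\Ext^n_R(N,R)$ for some $R$-module $N$.

When $R$ is Gorenstein, the modules in $\E_n^{\mathrm{s}}(R)$ have grade at least $n$, so the nonzero ones have projective dimension at least $n$. Over other rings the bound on the grade is lost. Surprisingly, the bound on the projective dimension survives in low degrees. Auslander \cite[Corollary 3.6]{Aus} proved it for $n=1$ over an arbitrary ring, and Otake \cite[Theorem 5.10]{Ota} recently proved it for $n=2$. These two theorems lie behind the facts that $2$-reflexive modules are reflexive \cite{AB} and that $3$-reflexive modules are $3$-torsionfree \cite[Theorem 5.12]{Ota}. They led Otake to the following question, which we state in the commutative case.

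\begin{ques}[{\cite[Question 5.9]{Ota}}]\label{ques}
Let $n>0$ and $M\in\E_n^{\mathrm{s}}(R)$. Does $\pd_RM\le n-1$ force $M=0$?
\end{ques}

The question concerns one Ext module, with no hypothesis on the others. In this respect it differs from the work on Ext modules of finite homological dimension in \cite{HJM,Kim}. To measure how far Auslander's theorem extends, we put
$$
p(n)=\min\{\pd_RM\mid R\text{ is a ring and }0\ne M\in\E_n^{\mathrm{s}}(R)\}.
$$
Regular local rings give $p(n)\le n$, and Question \ref{ques} asks whether equality holds. The theorems of Auslander and Otake say that $p(1)=1$ and $p(2)=2$. Our first main result settles the question in all remaining degrees.

\begin{thm}[Theorems \ref{pd2} and \ref{low}]\label{main1}
One has $p(3)=2$ and $p(4)=p(5)=3$. Question \ref{ques} has an affirmative answer if and only if $n\le2$.
\end{thm}

In particular, there is a further theorem of Auslander type: over any ring, no nonzero module of projective dimension at most two embeds in $\Ext^n_R(N,R)$ for $n\ge4$. One might then hope that each projective dimension is excluded once $n$ is large enough. Our second main result shows that this is false as well, even for one fixed ring.

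\begin{thm}[Theorem \ref{all}]\label{main2}
Over every field there is a normal affine semigroup ring $R$ of dimension $31$, with a homogeneous system of parameters $\xx$, such that
$$
R/(\xx)\in\E_n^{\mathrm{s}}(R)\quad\text{for all }n>0.
$$
Consequently, $3\le p(n)\le31$ for all $n\ge4$.
\end{thm}

In characteristic different from two, this ring is an abelian quotient singularity. The function $p$ is nondecreasing, so it is eventually constant. We do not determine its exact value for $n\ge6$.

Our examples are governed by the trace $\trace(\omega)$ of the canonical module; see Herzog, Hibi and Stamate \cite{HHS} for this ideal. Dao, Kobayashi and Takahashi \cite{DKT} showed that it annihilates $\Ext^{d+1}_R(N,R)$ over a Cohen--Macaulay local ring of dimension $d$, and Otake's proof uses this fact with $d=1$. We prove that there is no other restriction on the submodules.

\begin{thm}[Theorem \ref{class}]\label{main3}
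Let $R$ be a $d$-dimensional Cohen--Macaulay local ring with canonical module $\omega$, and assume that $R$ is Gorenstein on the punctured spectrum. Then $\E_{d+1}^{\mathrm{s}}(R)$ consists exactly of the modules annihilated by $\trace(\omega)$.
\end{thm}

The paper is arranged as follows. In Section 2, we map an arbitrary module into Ext modules, describe the kernels by chain homotopies, and deduce Theorem \ref{main3}. Section 3 contains the positive result for projective dimension two. In Section 4, we construct abelian covers whose canonical trace lies in a parameter ideal, and finish the proof of Theorem \ref{main1}. In Section 5, we prove Theorem \ref{main2} by a combinatorial analysis of the bar resolution of the canonical module.

\section{Submodules of Ext modules and the canonical trace}

In this section, $R$ is a Cohen--Macaulay ring with canonical module $\omega$, either local or positively graded over a field. We write $(-)^\ast=\Hom_R(-,R)$ and $(-)^\dagger=\Hom_R(-,\omega)$, and we denote the derived category by $\D(R)$. The {\em canonical trace} is the ideal $\trace(\omega)=\sum_{f\in\omega^\ast}f(\omega)$. We refer to \cite{BH} for canonical duality. The next lemma is known (see \cite{DKT}); we include its short proof.

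\begin{lem}\label{basic}
\begin{enumerate}[\rm(1)]
\item If $X$ is maximal Cohen--Macaulay, then $\Ext^j_R(X,R)\cong\Ext^j_R(\omega,X^\dagger)$ for all $j$.
\item Under the identification $\End_R(\omega)=R$, the endomorphisms that factor through a free module form the ideal $\trace(\omega)$. In particular, $\trace(\omega)$ annihilates $\Ext^j_R(\omega,-)$ for all $j>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\RHom(X,R)\cong\RHom(X,\RHom(\omega,\omega))\cong\RHom(\omega,\RHom(X,\omega))\cong\RHom(\omega,X^\dagger)$.

(2) For $f\in\omega^\ast$ and $y\in\omega$, the endomorphism $x\mapsto f(x)y$ is multiplication by a unique element $f'(y)\in R$. Then $f'\in\omega^\ast$ and $f''=f$. The endomorphisms in question are the sums of endomorphisms of this form, so they make up the ideal $\sum_ff'(\omega)=\trace(\omega)$.
\end{proof}

We now introduce the maps that will provide our embeddings.

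\begin{dfn}\label{xi}
Let $F$ be a free resolution of $\omega$, and let $Q_1\to Q_0\to M\to0$ be a free presentation of a module $M$. Regard $Q=(Q_1\to Q_0)$ as a complex, and for $j>0$ put
$$
G=F\otimes_RQ,\qquad Z_j=\Cok(\partial:G_{j+1}\to G_j).
$$
An element $a\in Q_0$ defines a chain map $\iota_a:F\to G$ by $x\mapsto x\otimes a$, which is null-homotopic if $a$ comes from $Q_1$. The composite $F_j\xrightarrow{\iota_a}G_j\to Z_j$ is a cocycle. Taking its class, we obtain a homomorphism
$$
\xi_j:M\to\Ext^j_R(\omega,Z_j).
$$
\end{dfn}

Since $\RHom(\omega,\omega)\cong R$, the natural morphism $Q\to\RHom(\omega,\omega\otimes Q)$ is an isomorphism. Thus $a\mapsto\iota_a$ induces an isomorphism
\begin{equation}\label{Mhom}
M\cong\Hom_{\D(R)}(\omega,\omega\otimes Q).
\end{equation}

\begin{lem}\label{homotopy}
Let $a\in Q_0$, and let $\overline{a}$ be its image in $M$.
\begin{enumerate}[\rm(1)]
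\item The module $Z_j$ is maximal Cohen--Macaulay. Hence $\Ext^j_R(\omega,Z_j)\cong\Ext^j_R(Z_j^\dagger,R)$.
\item If $\xi_j(\overline{a})=0$, then $\iota_a$ is homotopic to a chain map $f$ with $f_j=0$.
\item Let $i\ge1$, and let $f:F\to G$ be a chain map with $f_{i+1}=0$. Then $f_i$ is a cocycle of $\Hom_R(F,G_i)$. If its class in $\Ext^i_R(\omega,G_i)$ is zero, then $f$ is homotopic to a chain map $f'$ with $f'_i=0$.
\item If $\iota_a$ is homotopic to a chain map $f$ with $f_1=0$, then $\overline{a}\in\trace(\omega)M$.
\end{enumerate}
If all the data are graded by an abelian group and the given chain map is homogeneous, then the chain maps obtained in {\rm(2)} and {\rm(3)} can be chosen homogeneous of the same degree.
\end{lem}

\begin{proof}
(1) The exact sequence of complexes $0\to F\otimes Q_0\to G\to(F\otimes Q_1)[1]\to0$ and the snake lemma give an exact sequence
$$
\Ker(\partial^F_j)\otimes Q_1\to\syz^j\omega\otimes Q_0\to Z_j\to\syz^{j-1}\omega\otimes Q_1\to0,
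$$
where $\syz^i\omega=\Cok\partial^F_{i+1}$. The first map is zero, because every cycle in $F_j$ is a boundary. So $Z_j$ is an extension of maximal Cohen--Macaulay modules. Now apply Lemma \ref{basic}(1).

(2) The composite $F_j\to Z_j$ factors through $\partial:F_j\to F_{j-1}$. Lift the resulting map to $h_{j-1}:F_{j-1}\to G_j$. The image of $(\iota_a)_j-h_{j-1}\partial$ lies in $\partial G_{j+1}$, so this map equals $\partial h_j$ for some $h_j:F_j\to G_{j+1}$. Let the other components of $h$ be zero, and take $f=\iota_a-\partial h-h\partial$.

(3) We have $f_i\partial=\partial f_{i+1}=0$. If $f_i=h_{i-1}\partial$, take $f'=f-\partial h-h\partial$, where $h_{i-1}$ is the only nonzero component of $h$.

(4) As $f_0\partial=0$, the map $f_0$ induces a map $\omega\to G_0$. Its composite with $G_0\to\omega\otimes Q_0$ factors through a free module. By Lemma \ref{basic}(2), this composite is $x\mapsto x\otimes b$ for some $b\in\trace(\omega)Q_0$. The complex $\omega\otimes Q$ is concentrated in degrees $0$ and $1$, so $f$ and $\iota_b$ have the same composite with the quasi-isomorphism $G\to\omega\otimes Q$. Hence $\overline{a}=\overline{b}$ by \eqref{Mhom}.

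In the graded case, all the liftings above can be chosen homogeneous.
\end{proof}

\begin{prop}\label{embed}
Let $R$ be local of dimension $d$ and Gorenstein on the punctured spectrum. Let $j>0$, and assume that $\Ext^i_R(\omega,R)=0$ for $0<i<j$. Then every module $M$ with $\trace(\omega)M=0$ belongs to $\E_{d+j}^{\mathrm{s}}(R)$.
\end{prop}

\begin{proof}
Suppose that $\xi_j(\overline{a})=0$. Apply Lemma \ref{homotopy}(2), then (3) for $i=j-1,\dots,1$, and then (4). This gives $\overline{a}=0$. So $M$ embeds in $\Ext^j_R(X,R)$, where $X=Z_j^\dagger$ is maximal Cohen--Macaulay. Over a $d$-dimensional Cohen--Macaulay local ring that is Gorenstein on the punctured spectrum, every maximal Cohen--Macaulay module is a $d$-th syzygy; see \cite[Theorem 3.8]{EG} or \cite[Corollary 3.7(2)]{Ota}. If $X$ is a $d$-th syzygy of $N$, then $\Ext^j_R(X,R)\cong\Ext^{d+j}_R(N,R)$.
\end{proof}

\begin{thm}\label{class}
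Let $R$ be local of dimension $d$ and Gorenstein on the punctured spectrum. Then a module $M$ belongs to $\E_{d+1}^{\mathrm{s}}(R)$ if and only if $\trace(\omega)M=0$.
\end{thm}

\begin{proof}
The ``if'' part is the case $j=1$ of Proposition \ref{embed}. Conversely, Lemma \ref{basic} shows that $\trace(\omega)$ annihilates $\Ext^{d+1}_R(N,R)\cong\Ext^1_R(\omega,(\syz^dN)^\dagger)$ for every $N$.
\end{proof}

\section{Submodules of projective dimension at most two}

In this section, we prove the lower bound $p(n)\ge3$ for $n\ge4$. We shall see in Section 4 that the canonical trace can annihilate a nonzero module of projective dimension two, so the argument of \cite[Theorem 5.10]{Ota} does not carry over. We replace maps from $\omega$ to free modules by morphisms from $\omega$ to two-term free complexes. To produce these, we use the familiar passage between $\RHom(\omega,R)$ and $\omega\lten\omega$, as in the work of Avramov, Buchweitz and \c{S}ega \cite{ABS}.

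\begin{lem}\label{factor}
Let $(R,\m,k)$ be a Cohen--Macaulay local ring of dimension two with canonical module $\omega$. Let $0\to Q_2\to Q_1\to Q_0\to M\to0$ be a free resolution of a nonzero module of finite length, and put $Q=(Q_1\to Q_0)$. Then some nonzero morphism $\omega\to\omega\otimes Q$ in $\D(R)$ factors through $Q$.
\end{lem}

\begin{proof}
Since $\omega$ is maximal Cohen--Macaulay and $\pd_RM<\infty$, we have $\operatorname{Tor}^R_{>0}(\omega,M)=0$. So there is an exact triangle
$$
\omega\otimes Q\to\omega\otimes M\to(\omega\otimes Q_2)[2]\to.
$$
Let $T$ be the quotient of $\omega\otimes\omega$ by its largest submodule of finite length. Then $T\ne0$ and $\depth T>0$, so $\Ext^2_R(T,\omega)=0$ by local duality. As $\omega\otimes M$ is a nonzero module of finite length, there is a nonzero map $g:T\twoheadrightarrow k\hookrightarrow\omega\otimes M$. By the triangle, $g$ lifts to a morphism $T\to\omega\otimes Q$. Composing with $\omega\lten\omega\to T$, we get a morphism
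$$
\psi:\omega\lten\omega\to\omega\otimes Q\quad\text{with}\quad H_0(\psi)\ne0.
$$
By adjunction and the isomorphism $Q\cong\RHom(\omega,\omega\otimes Q)$, we can write $\psi=1_\omega\otimes f$ for a morphism $f:\omega\to Q$. Choose $y\in\omega$ such that $H_0(\psi)(y\otimes-)\ne0$. The composite
$$
\omega\xrightarrow{f}Q\xrightarrow{y\otimes-}\omega\otimes Q
$$
equals $\psi\circ(y\otimes-)$, and hence is nonzero on $H_0$.
\end{proof}

\begin{thm}\label{pd2}
Let $R$ be a ring and $n\ge4$. If $M\in\E_n^{\mathrm{s}}(R)$ and $\pd_RM\le2$, then $M=0$.
\end{thm}

\begin{proof}
Suppose that $0\ne M\subseteq\Ext^n_R(N,R)$. After localizing at a minimal prime of $M$ and completing, we may assume that $R$ is complete local and that $M$ has finite length. Since $\Ext^n_R(N,R)\cong\Ext^2_R(\syz^{n-2}N,R)$, Otake's theorem $p(2)=2$ gives $\pd_RM=2$. The new intersection theorem \cite{PS,Rob} yields $\dim R\le2$, and the Auslander--Buchsbaum formula yields $\depth R=2$. Thus $R$ is Cohen--Macaulay of dimension two and has a canonical module $\omega$. By Lemma \ref{basic}(1), we may regard $M$ as a submodule of $\Ext^j_R(\omega,Z)$, where $Z=(\syz^2N)^\dagger$ and $j=n-2\ge2$.

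Take $Q$ as in Lemma \ref{factor}. The map $Q_0\to M\subseteq\Ext^j_R(\omega,Z)$ defines a morphism $\omega\otimes Q_0\to Z[j]$ that vanishes on $\omega\otimes Q_1$. It therefore extends to a morphism $e:\omega\otimes Q\to Z[j]$. Under \eqref{Mhom}, composition with $e$ is the inclusion of $M$ in $\Ext^j_R(\omega,Z)$. So $eu\ne0$ for every nonzero morphism $u:\omega\to\omega\otimes Q$. On the other hand, $\Hom_{\D(R)}(Q,Z[j])=0$, because $Q$ is a free complex in degrees $0,1$ and $j\ge2$. This contradicts Lemma \ref{factor}.
\end{proof}

The following consequences go one step beyond \cite[Corollary 5.13]{Ota}. Recall that a module $M$ is {\em $n$-torsionfree} if $\Ext^i_R(\tr M,R)=0$ for $1\le i\le n$, and {\em $n$-reflexive} if the unit $M\to\syz^n\tr\syz^n\tr M$ is a stable isomorphism.

\begin{cor}
Let $R$ be a ring and $n\ge4$.
\begin{enumerate}[\rm(1)]
\item If $M\in\E_n^{\mathrm{s}}(R)$ has finite projective dimension, then $\grade_RM\ge3$.
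\item If the little finitistic dimension of $R$ is at most two, then every $(n-1)$-torsionfree $n$-reflexive module is $n$-torsionfree.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If $\depth R_\p\le2$, then $\pd_{R_\p}M_\p\le2$, and so $M_\p=0$ by Theorem \ref{pd2}.

(2) For such a module $M$, the module $\Ext^n_R(\tr M,R)$ has finite projective dimension by \cite[Proposition 5.8]{Ota}. This dimension is at most two, and Theorem \ref{pd2} applies.
\end{proof}

\section{Canonical traces contained in parameter ideals}

In this section, we construct the rings used in all our examples. They are cones over abelian covers of projective spaces, in the sense of Pardini \cite{Par}.

Let $V$ be an $\FF_2$-vector space of finite dimension at least three, and let $I$ be the set of nonzero linear forms on $V$. For $\chi\in V$, let $c(\chi)\in\{0,1\}^I\subset\ZZ^I$ be the vector with entries $\zeta(\chi)$ for $\zeta\in I$. Let $\one\in\ZZ^I$ be the vector all of whose entries are $1$. Take a polynomial ring $P$ over a field $k$ and pairwise nonproportional linear forms $\ell_\zeta\in P$ for $\zeta\in I$. We put
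$$
S=P[z_\zeta\mid\zeta\in I]/(z_\zeta^2-\ell_\zeta\mid\zeta\in I),\qquad
R=\bigoplus_{\chi\in V}Pz^{c(\chi)}\subset S,\qquad
\omega=\bigoplus_{\alpha\in V}Pz^{\one-c(\alpha)}\subset S.
$$
As $c$ is additive modulo two, $R$ is a subring of $S$ and $\omega$ is an $R$-submodule with $\omega^2\subseteq R$. The ring $R$ is finite and free over $P$, hence Cohen--Macaulay, and the variables of $P$ form a system of parameters. Taking the coefficient of $z^{\one}$ in a product defines a perfect $P$-bilinear pairing between $R$ and $\omega$. It gives isomorphisms of $R$-modules $\omega\cong\Hom_P(R,P)$ and $R\cong\Hom_P(\omega,P)$. In particular, $\omega$ is a canonical module of $R$.

\begin{lem}\label{cover}
\begin{enumerate}[\rm(1)]
\item Let $\p$ be a prime ideal of $P$ such that $\{\zeta\mid\ell_\zeta\in\p\}$ is linearly independent over $\FF_2$. Then $\omega_\p$ is generated over $R_\p$ by a unit of $S_\p$, and $(\omega^2)_\p=R_\p$. This applies whenever $\p$ contains at most two of the $\ell_\zeta$.
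\item One has $\trace(\omega)=\omega^2\subseteq(\ell_\zeta\mid\zeta\in I)R$.
\item Assume that any three of the $\ell_\zeta$ are linearly independent over $k$. Then $\Ext^1_R(\omega,R)=0$, and
$$
\Ext^2_R(\omega,R)\cong\Ext^2_P(\omega\lten_R\omega,P)\cong\Ext^3_P(R/\omega^2,P).
$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $\alpha\in V$ with $\zeta(\alpha)=1$ whenever $\ell_\zeta\in\p$, and put $u=z^{\one-c(\alpha)}$. Then $u^2\in P\setminus\p$ and $u\omega\subseteq R$. Hence $\omega_\p=uR_\p$ and $(\omega^2)_\p=R_\p$. For the last assertion, note that two distinct elements of $I$ are linearly independent.

(2) Multiplication gives a map $\omega\to\Hom_R(\omega,R)$ between reflexive $P$-modules. By (1), it is bijective at the primes of $P$ of height at most one, so it is bijective. Thus $\trace(\omega)=\omega^2$. For $\alpha,\beta\in V$ we have
\begin{equation}\label{prod}
z^{\one-c(\alpha)}z^{\one-c(\beta)}=z^{c(\alpha+\beta)}\prod_{\zeta(\alpha)=\zeta(\beta)=0}\ell_\zeta,
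\end{equation}
and the product is nonempty because $\dim V\ge3$.

(3) Since $R\cong\Hom_P(\omega,P)$, adjunction gives $\RHom_R(\omega,R)\cong\RHom_P(\omega\lten_R\omega,P)$. Complete the multiplication morphism to an exact triangle $Y\to\omega\lten_R\omega\to\omega^2\to$. The homology of $Y$ lies in nonnegative homological degrees. By (1), these homology modules and $R/\omega^2$ have grade at least three over $P$. Hence $\Ext^i_P(Y,P)=0$ for $i\le2$. For $i=1,2$ we obtain
$$
\Ext^i_P(\omega\lten_R\omega,P)\cong\Ext^i_P(\omega^2,P)\cong\Ext^{i+1}_P(R/\omega^2,P),
$$
and the last module is zero for $i=1$.
\end{proof}

\begin{prop}\label{smallex}
Let $\dim V=3$, and number the elements of $I$ by $1,\dots,7$. Let $d\in\{2,3\}$, and take
$$
P=\mathbb{Q}[t_1,\dots,t_d],\qquad\ell_i=\sum_{j=1}^di^{j-1}t_j.
$$
Let $R'$ be the localization of $R$ at its graded maximal ideal. Then $M=R'/(t_1,\dots,t_d)$ has projective dimension $d$ and belongs to $\E_{2d-1}^{\mathrm{s}}(R')$.
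\end{prop}

\begin{proof}
The sequence $t_1,\dots,t_d$ is regular, so $\pd_{R'}M=d$. Any $d$ of the $\ell_i$ are linearly independent. Hence a prime of $P$ other than $(t_1,\dots,t_d)$ contains at most two of them, and $R'$ is Gorenstein on the punctured spectrum by Lemma \ref{cover}(1). By Lemma \ref{cover}(2), the canonical trace annihilates $M$. If $d=3$, then $\Ext^1_R(\omega,R)=0$ by Lemma \ref{cover}(3). Now apply Proposition \ref{embed} with $j=d-1$.
\end{proof}

\begin{rmk}
The rings in Proposition \ref{smallex} are normal domains. Indeed, away from the vertex, the forms $\ell_i$ vanishing at a point are part of a regular system of parameters, so $S$ is regular there. Thus the graded Cohen--Macaulay ring $S$ is a normal domain, and so is its direct summand $R$. The module $M$ has length eight.
\end{rmk}

\begin{thm}\label{low}
One has $p(3)=2$, $p(4)=p(5)=3$, and $p(n)\le n-1$ for all $n\ge3$.
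\end{thm}

\begin{proof}
Let $R$ be any ring. The isomorphism $\Ext^{n+1}_R(N,R)\cong\Ext^n_R(\syz N,R)$ shows that $p(n)\le p(n+1)$. Regard $R$-modules as $R[t]$-modules on which $t$ acts as zero. Then $\Ext^{n+1}_{R[t]}(N,R[t])\cong\Ext^n_R(N,R)$ and $\pd_{R[t]}M\le\pd_RM+1$, so $p(n+1)\le p(n)+1$. Proposition \ref{smallex} gives $p(3)\le2$ and $p(5)\le3$. On the other hand, $p(2)=2$, and $p(4)\ge3$ by Theorem \ref{pd2}. The assertions follow.
\end{proof}

\section{A parameter quotient inside Ext modules of all degrees}

In this section, we prove Theorem \ref{main2}. We keep the notation of Section 4, with
$$
\dim V=5,\qquad P=k[x_\zeta\mid\zeta\in I],\qquad\ell_\zeta=x_\zeta,
$$
where $k$ is any field. Then $S$ is the polynomial ring in the $31$ variables $z_\zeta$. The ring $R$ is spanned by the monomials whose exponents lie in the lattice $c(V)+2\ZZ^I$, so it is a normal affine semigroup ring. If $\operatorname{char}k\ne2$, it is the ring of invariants of a group of sign changes. We use the $\ZZ^I$-grading in which $z_\zeta$ has degree $\varepsilon_\zeta$, the standard basis vector, and we write $\xx=(x_\zeta)_{\zeta\in I}$.

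Our plan is to apply Lemma \ref{homotopy}(3) repeatedly. For this it suffices that $\Ext^n_R(\omega,R)$ vanish in certain multidegrees. To describe them, let $L$ be the free abelian group with basis $\{[\chi]\mid0\ne\chi\in V\}$, and put $[0]=0$. For $v\in L$, write $v(\chi)$ for the coefficient of $[\chi]$ and $|v|$ for the sum of the coefficients. Define a homomorphism $c:L\to\ZZ^I$ by $c([\chi])=c(\chi)$. The entries of $c(v)$ add up to $16|v|$. For every linear form $\eta$ on $V$ we have
$$
2c(v)_\eta=|v|-\sum_{\chi\ne0}v(\chi)(-1)^{\eta(\chi)},
$$
where $c(v)_0=0$. By Fourier inversion, $c$ is injective on $L$.

\begin{prop}\label{vanish}
Let $n\ge1$, and let $\lambda\in\ZZ^I$ be of one of the following forms, with $v\in L$ and $\zeta\in I$:
\begin{enumerate}[\rm(a)]
\item $\lambda=2\cdot\one+c(v)$ with $|v|\ge n-2$;
\item $\lambda=2\cdot\one+c(v)+2\varepsilon_\zeta$ with $|v|\ge n-3$.
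\end{enumerate}
Then $\Ext^n_R(\omega,R)_{\one-\lambda}=0$.
\end{prop}

We first translate the statement into combinatorics. Let $F$ be the normalized bar resolution of $\omega$ relative to $P$; see \cite[Chapter X]{Mac}. Thus $F_n=\omega\otimes_P(R/P)^{\otimes n}\otimes_PR$. This is a graded free resolution over $R$, since $\omega$ and $R/P$ are free over $P$. Put $B=F\otimes_R\omega$. The pairing between $R$ and $\omega$ gives
$$
\Ext^n_R(\omega,R)_{\one-\lambda}\cong H^n(\Hom_P(B,P))_{-\lambda}.
$$

\begin{dfn}
A {\em word} of length $n$ is a sequence $w=(u_0|u_1|\cdots|u_{n+1})$ in $V$ such that $u_1,\dots,u_n$ are nonzero. We call $u_1,\dots,u_n$ its {\em letters} and $u_0,u_{n+1}$ its {\em ends}. The word is {\em proper} if both ends are nonzero. Its {\em content} and {\em degree} are
$$
\ct(w)=[u_1]+\cdots+[u_n]-[u_0]-[u_{n+1}]\in L,\qquad\deg w=2\cdot\one+c(\ct(w)).
$$
For $0\le i\le n$, the sequence $d_iw$ is obtained by replacing the two entries $u_i,u_{i+1}$ by their sum. A function on words is understood to take the value zero on any sequence with a zero letter.
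\end{dfn}

The words of length $n$ index the $P$-basis $z^{\one-c(u_0)}\otimes z^{c(u_1)}\otimes\cdots\otimes z^{c(u_n)}\otimes z^{\one-c(u_{n+1})}$ of $B_n$. The differential sends $w$ to the alternating sum of the $d_iw$, each multiplied by the monomial in $\xx$ that makes its degree equal to $\deg w$. A $P$-linear form of degree $-\lambda$ sends $w$ to a scalar multiple of $z^{\deg w-\lambda}$. Hence $\Hom_P(B,P)_{-\lambda}$ is the following complex $C(\lambda)$. The space $C^n(\lambda)$ consists of the $k$-valued functions $\theta$ on words of length $n$ such that
\begin{equation}\label{supp}
\theta(w)\ne0\quad\Longrightarrow\quad\deg w-\lambda\in2\ZZ_{\ge0}^I,
\end{equation}
and the differential is $(\delta\theta)(y)=\sum_i(-1)^i\theta(d_iy)$.

\begin{lem}\label{smalln}
Proposition \ref{vanish} holds for $n=1,2$.
\end{lem}

\begin{proof}
The case $n=1$ is contained in Lemma \ref{cover}(3). By the same lemma, $H^2(\Hom_P(B,P))\cong\Ext^3_P(R/\omega^2,P)$, and this isomorphism preserves degrees. By \eqref{prod}, we have $R/\omega^2=\bigoplus_{\gamma\in V}(P/J_\gamma)z^{c(\gamma)}$ for squarefree monomial ideals $J_\gamma$. By Lemma \ref{cover}(1), each $J_\gamma$ has height at least three, and its minimal primes $\p$ of height three have the form $(x_\eta,x_{\eta'},x_{\eta+\eta'})$. The sum of two distinct such primes has height at least five. Therefore the map $P/J_\gamma\to\bigoplus_\p P/\p$ has kernel of grade at least four and cokernel of grade at least five, and it induces an isomorphism on $\Ext^3_P(-,P)$. Each $\Ext^3_P(P/\p,P)$ is generated in total degree $-6$, and $z^{c(\gamma)}$ has total degree at most $16$. So $\Ext^3_P(R/\omega^2,P)$ vanishes in total degrees below $-22$. For $n=2$, the total degree of $-\lambda$ is at most $-48$.
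\end{proof}

From now on until the end of the proof of Proposition \ref{vanish}, let $n\ge3$, and let $\theta\in C^n(\lambda)$ be a cocycle. In case (a), choose any $\zeta\in I$. Put $V_0=\Ker\zeta$, and fix an element $o\in V\setminus V_0$. Our first step reduces the problem to proper words.

\begin{lem}\label{normal}
After adding a coboundary to $\theta$, we have
\begin{align}
\theta(0|u_1|u_2|\cdots|u_{n+1})&=\theta(o|o+u_1|u_2|\cdots|u_{n+1}),\label{left}\\
\theta(u_0|\cdots|u_{n-1}|u_n|0)&=\theta(u_0|\cdots|u_{n-1}|u_n+o|o)\quad\text{if }u_0\ne0.\label{right}
\end{align}
In particular, $\theta$ is then zero if it vanishes on proper words.
\end{lem}

\begin{proof}
Replacing an initial or final pair $o|o$ by the end $0$ does not change the content of a word. So the three cochains $h$ defined below satisfy \eqref{supp}. Each is zero on the words not mentioned, and at each stage we replace $\theta$ by $\theta-\delta h$.

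First, put $h(0|u_2|\cdots|u_{n+1})=\theta(o|o|u_2|\cdots|u_{n+1})$ for $u_{n+1}\ne0$. This makes $\theta$ vanish on the proper words beginning with $o|o$.

Second, put $h(u_0|\cdots|u_{n-1}|0)=(-1)^n\theta(u_0|\cdots|u_{n-1}|o|o)$ for $u_0\ne0$. The value of $\delta h$ on a proper word $(u_0|\cdots|u_{n+1})$ is $\theta(u_0|\cdots|u_{n-1}|o|o)$ if $u_n=u_{n+1}$, and is zero otherwise. So now $\theta$ vanishes on the proper words beginning or ending with $o|o$.

Third, put $h(0|u_2|\cdots|u_n|0)=\theta(o|o|u_2|\cdots|u_n|0)$. Then $\delta h$ is zero on proper words, and now $\theta$ vanishes on all words beginning with $o|o$.

In the equation $\delta\theta(o|o|u_1|\cdots|u_{n+1})=0$, only the first two terms can be nonzero. This gives \eqref{left}. It follows that $\theta$ also vanishes on the words that begin with $0$ and end with $o|o$. So in the equation $\delta\theta(u_0|\cdots|u_n|o|o)=0$, only the last two terms can be nonzero. This gives \eqref{right}.
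\end{proof}

We assume henceforth that $\theta$ satisfies \eqref{left} and \eqref{right}. For a proper word $y=(y_0|\cdots|y_{n+2})$, put $d_i'y=d_iy$, with the following two exceptions:
\begin{align*}
d_0'y&=(o|o+y_2|y_3|\cdots|y_{n+2})&&\text{if }y_0=y_1,\\
d_{n+1}'y&=(y_0|\cdots|y_{n-1}|y_n+o|o)&&\text{if }y_{n+1}=y_{n+2}.
\end{align*}
The cocycle condition at $y$ becomes a relation among proper words:
\begin{equation}\label{rel}
\sum_{i=0}^{n+1}(-1)^i\theta(d_i'y)=0.
\end{equation}
For distinct nonzero $\varphi,\psi\in V$, put $\rho(\varphi,\psi)=[\varphi]+[\psi]-[\varphi+\psi]$. The entry of $c(\rho(\varphi,\psi))$ at $\eta$ is $2$ if $\eta(\varphi)=\eta(\psi)=1$, and is $0$ otherwise. Whenever $d_i'y$ has no zero letter, we have
$$
\ct(y)=\ct(d_i'y)+\rho(\varphi,\psi)
$$
for a unique unordered pair $\{\varphi,\psi\}$, which we call the {\em pair} of the $i$-th term of \eqref{rel}. For $1\le i\le n$, this pair is $\{y_i,y_{i+1}\}$. For $i=0$, it is $\{y_1,y_0+y_1\}$ if $y_0\ne y_1$, and $\{o,y_2\}$ if $y_0=y_1$. The case $i=n+1$ is symmetric.

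Suppose, toward a contradiction, that $\theta$ is nonzero on some proper word. We shall use only \eqref{supp} and \eqref{rel}, and both are preserved when all words are reversed. For a word $w$, put $\sigma_w=\ct(w)-v$. The next lemma rests on the classical fact that a probability measure on a finite abelian group whose Fourier coefficients have absolute value $0$ or $1$ is uniform on a coset.

\begin{lem}\label{flat}
Let $w$ be a proper word with $\theta(w)\ne0$. In case {\rm(a)}, one has $\sigma_w=0$. In case {\rm(b)}, there is a subspace $U_w\subseteq V$ with $U_w\not\subseteq V_0$ and $\#U_w\ge4$ such that
$$
\sigma_w=\sum_{\chi\in U_w\setminus V_0}[\chi]-\sum_{\chi\in U_w\cap V_0}[\chi].
$$
Moreover, each entry of $c(\sigma_w)$ is then $0$ or $\#U_w/2$, and the entry at $\zeta$ is $\#U_w/2$.
\end{lem}

\begin{proof}
We have $|\sigma_w|=n-2-|v|$. By \eqref{supp}, the entries of $c(\sigma_w)$ are nonnegative and even, and their sum is $16|\sigma_w|$. In case (a), this sum is at most zero, so $\sigma_w=0$. In case (b), we have $|\sigma_w|\le1$ and $c(\sigma_w)_\zeta\ge2$, so $|\sigma_w|=1$. Hence $\mu(\eta)=c(\sigma_w)_\eta/16$ is a probability measure on the dual space of $V$, and $\zeta$ lies in its support. By Fourier inversion,
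$$
\sum_\eta\mu(\eta)(-1)^{\eta(\chi)}=-\sigma_w(\chi)\quad\text{for }\chi\ne0.
$$
This number is an integer. So it equals $(-1)^{\zeta(\chi)}$ if $\eta(\chi)$ is constant on the support of $\mu$, and it is zero otherwise. The elements $\chi$ of the first kind, together with $0$, form a subspace $U_w$. This proves the formula for $\sigma_w$, and gives
$$
2c(\sigma_w)_\eta=\sum_{\chi\in U_w}(-1)^{(\eta+\zeta)(\chi)}.
$$
The right-hand side is $\#U_w$ if $\eta$ agrees with $\zeta$ on $U_w$, and is zero otherwise. Taking $\eta=0$ shows that $U_w\not\subseteq V_0$, and taking $\eta=\zeta$ shows that $\#U_w\ge4$.
\end{proof}

In case (b), let $q$ be the minimum of $\#U_w$ over the proper words $w$ with $\theta(w)\ne0$, and let $\W$ be the set of those that attain it. In case (a), put $q=0$, and let $\W$ be the set of all proper words with $\theta(w)\ne0$. In either case $\W$ is nonempty.

If $q=4$, then each $w\in\W$ has $\sigma_w=\rho(\pi,\pi')$ for some $\pi,\pi'\in V\setminus V_0$. We call $\pi,\pi'$ the {\em marks} of $w$, and put $\nu(w)=\pi+\pi'\in V_0$. If $q\ne4$, we put $\nu(w)=0$.

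\begin{lem}\label{collide}
Let $w\in\W$, and let $y$ be a proper word of length $n+1$ such that $\ct(y)=\ct(w)+\rho(\varphi,\psi)$ with $\varphi\in V_0$. Let $w'=d_i'y$, and suppose that $\theta(w')\ne0$.
\begin{enumerate}[\rm(1)]
\item One has $w'\in\W$. If $q\ne4$, then $\ct(w')=\ct(w)$.
\item If $\varphi\ne\nu(w)$, then $\varphi\ne\nu(w')$.
\item If $\varphi,\psi\in V_0\setminus\{\nu(w)\}$, then the pair of the $i$-th term is $\{\varphi,\psi\}$, and $\ct(w')=\ct(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\{\varphi',\psi'\}$ be the pair of the $i$-th term, so that
\begin{equation}\label{sig}
\sigma_w+\rho(\varphi,\psi)=\sigma_{w'}+\rho(\varphi',\psi').
\end{equation}

(1) In case (a), this is immediate from Lemma \ref{flat}. In case (b), apply $c$ to \eqref{sig} and compare the entries at $\zeta$. Since $\zeta(\varphi)=0$, we get $\#U_{w'}\le q$, and so $w'\in\W$. The entries of $c(\sigma_w)-c(\sigma_{w'})$ lie in $\{0,\pm q/2\}$ by Lemma \ref{flat}, and in $\{0,\pm2\}$ by \eqref{sig}. If $q\ne4$, they are all zero.

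If $q\ne4$, then (2) is trivial and (3) follows from (1). So let $q=4$.

(2) We have $\sigma_w(\varphi)=0$, so \eqref{sig} gives $\sigma_{w'}(\varphi)\ge0$. But $\sigma_{w'}(\nu(w'))=-1$.

(3) The left-hand side of \eqref{sig} has coefficient $1$ at $\varphi$ and at $\psi$, while $\sigma_{w'}$ has no positive coefficient on $V_0$. Hence $\{\varphi',\psi'\}=\{\varphi,\psi\}$.
\end{proof}

The next lemma is the step that makes the argument independent of $n$. However long a word in $\W$ is, very few elements of $V_0$ occur in it.

\begin{lem}\label{letters}
If a letter $\psi$ of a word $w\in\W$ lies in $V_0$, then $\psi$ is equal to $\nu(w)$ or to an end of $w$.
\end{lem}

\begin{proof}
Suppose not. The four-dimensional space $V_0$ has seven planes containing $\psi$, and any two of them meet in $\{0,\psi\}$. So we can choose a plane $H=\{0,\varphi,\psi,\psi+\varphi\}\subset V_0$ whose nonzero elements are different from $\nu(w)$ and from the ends of $w$.

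Consider the words in $\W$ that have the same content as $w$, have both ends outside $H$, and have a letter in $\{\psi,\psi+\varphi\}$. For such a word, let $t$ be the number of consecutive letters $\varphi$ immediately preceding its first letter in $\{\psi,\psi+\varphi\}$. Replace $w$ by one of these words for which $t$ is maximal; this does not change $\nu(w)$. Let $\chi$ be its first letter in $\{\psi,\psi+\varphi\}$, and let $y$ be obtained from $w$ by replacing this letter by the two letters $\varphi|\chi+\varphi$.

By Lemma \ref{collide}, each nonzero term of \eqref{rel} has pair $\{\varphi,\chi+\varphi\}$ and comes from a word in $\W$ with the same content as $w$. The first and last terms cannot have this pair, since $o$ and the ends of $y$ lie outside $H$. So each nonzero term arises by adding two adjacent letters $\varphi$ and $\chi+\varphi$ of $y$. Adding the two letters just introduced returns $w$. Every other such addition takes place further to the right, and produces a word whose first letter in $\{\psi,\psi+\varphi\}$ is preceded by $t+1$ letters $\varphi$. By maximality, $\theta$ vanishes on these words. Thus \eqref{rel} reads $\theta(w)=0$, a contradiction.
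\end{proof}

\begin{lem}\label{move}
One has $q=4$. Let $w=(u_0|\cdots|u_{n+1})\in\W$ have marks $\pi,\pi'$. Then the following hold.
\begin{enumerate}[\rm(1)]
\item One of $u_1,o$ is a mark of $w$, and one of $u_n,o$ is a mark of $w$.
\item For at least five elements $\varphi\in V_0$, there is a word in $\W$ with last letter $u_n$ and marks $\pi+\varphi,\pi'+\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
Take any $w=(u_0|\cdots|u_{n+1})\in\W$ and put $\nu=\nu(w)$. Among the fifteen nonzero elements of $V_0$, at least five are different from all of
$$
u_0,\quad u_0+u_1,\quad u_{n+1},\quad u_n+u_{n+1},\quad\nu,\quad u_2,\quad u_1+u_2,\quad o+u_2,\quad\nu+u_1,\quad\nu+u_2.
$$
Let $\varphi$ be any such element, and apply \eqref{rel} to the proper word
$$
y=(u_0|u_1|\varphi|u_2+\varphi|u_3|\cdots|u_{n+1}).
$$
We have $d_2'y=w$ and $\ct(y)=\ct(w)+\rho(\varphi,u_2+\varphi)$, so Lemma \ref{collide} applies.

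Suppose that $i\ge3$, or that $i=0$ and $u_0\ne u_1$. Since $n\ge3$, the sequence $d_i'y$ has $\varphi$ as a letter. Its ends are among $u_0$, $u_0+u_1$, $u_{n+1}$, $u_n+u_{n+1}$ and $o$, so they differ from $\varphi$. By Lemma \ref{collide}(1),(2) and Lemma \ref{letters}, we get $\theta(d_i'y)=0$. As $\theta(w)\ne0$, one of the remaining terms is nonzero. Hence $\W$ contains a word $w'$ such that either
$$
w'=(u_0|u_1+\varphi|u_2+\varphi|u_3|\cdots|u_{n+1}),
$$
or $u_0=u_1$ and
$$
w'=(o|o+\varphi|u_2+\varphi|u_3|\cdots|u_{n+1}).
$$
In both cases the last letter of $w'$ is $u_n$. Put $\kappa=u_1$ in the first case and $\kappa=o$ in the second. Then
\begin{equation}\label{diff}
\sigma_{w'}-\sigma_w=[\kappa+\varphi]+[u_2+\varphi]-[\kappa]-[u_2].
\end{equation}
There is no cancellation on the right, because $\varphi\ne0,\kappa+u_2$. So $q=4$ by Lemma \ref{collide}(1).

The part of $\sigma_{w'}-\sigma_w$ supported on $V_0$ is $[\nu]-[\nu(w')]$. If $\kappa$ or $u_2$ belonged to $V_0$, then \eqref{diff} would give $u_1+\varphi=\nu$ or $u_2+\varphi=\nu$, contrary to the choice of $\varphi$. Thus $\kappa,u_2\notin V_0$. Comparing the parts of \eqref{diff} supported outside $V_0$, we see that the marks of $w$ are $\kappa,u_2$ and those of $w'$ are $\kappa+\varphi,u_2+\varphi$. This proves (2) and the first half of (1). The second half of (1) follows by reversing all words.
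\end{proof}

\begin{proof}[Proof of Proposition \ref{vanish}]
By Lemma \ref{smalln}, we may assume $n\ge3$. Let $\theta\in C^n(\lambda)$ be a cocycle, normalized as in Lemma \ref{normal}. If $\theta$ is nonzero on some proper word, take $w\in\W$ with last letter $u_n$ and marks $\pi,\pi'$. Apply Lemma \ref{move}(1) to the words given by Lemma \ref{move}(2). We find that at least five elements $\varphi$ belong to the set
$$
\{u_n+\pi,\ u_n+\pi',\ o+\pi,\ o+\pi'\},
$$
which is impossible. So $\theta$ vanishes on proper words, and hence $\theta=0$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{all}
For every $n>0$, there is a maximal Cohen--Macaulay $R$-module $X_n$ such that $R/(\xx)$ embeds in $\Ext^n_R(X_n,R)$. In particular, $p(n)\le31$ for all $n>0$.
\end{thm}

\begin{proof}
Apply Definition \ref{xi} to $M=R/(\xx)$, using the bar resolution $F$ and the presentation $\bigoplus_{\zeta\in I}R(-2\varepsilon_\zeta)\to R$. Then
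$$
G_i=F_i\oplus\bigoplus_{\zeta\in I}F_{i-1}(-2\varepsilon_\zeta).
$$
By Lemma \ref{homotopy}(1), it suffices to show that $\xi_n$ is injective, since we can then take $X_n=Z_n^\dagger$. The map $\xi_n$ is homogeneous, and the monomials $z^{c(\chi)}$ form a $k$-basis of $M$ with pairwise distinct degrees. So if $\xi_n$ is not injective, then $\xi_n(\overline{a})=0$ for some $a=z^{c(\chi)}$.

We claim that for each $i=n,n-1,\dots,1$, the map $\iota_a$ is homotopic to a chain map $f$ of multidegree $c(\chi)$ with $f_i=0$. For $i=n$, this is Lemma \ref{homotopy}(2). Let $1\le i<n$, and suppose that $f_{i+1}=0$. The coordinate of $f_i$ at a basis element $b$ of $G_i$ represents a class in $\Ext^i_R(\omega,R)_{\one-\lambda}$, where $\lambda=\one+\deg b-c(\chi)$. The basis elements of $F_j$ have degrees $\one+c([u_1]+\cdots+[u_j]-[u_0])$ with $u_1,\dots,u_j\ne0$. If $b$ lies in $F_i$, it follows that $\lambda=2\cdot\one+c(v)$ with $|v|\ge i-2$. If $b$ lies in $F_{i-1}(-2\varepsilon_\zeta)$, it follows that $\lambda=2\cdot\one+c(v)+2\varepsilon_\zeta$ with $|v|\ge i-3$. By Proposition \ref{vanish}, all these classes are zero. Lemma \ref{homotopy}(3) completes the induction.

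The case $i=1$ of the claim and Lemma \ref{homotopy}(4) give $\overline{a}\in\trace(\omega)M$. This module is zero by Lemma \ref{cover}(2), whereas $\overline{a}\ne0$. Hence $\xi_n$ is injective. Finally, $\xx$ is a regular sequence of length $31$, so $\pd_RM=31$.
\end{proof}

We close with a consequence for the {\em cohomology annihilator} studied by Iyengar and Takahashi \cite{IT}. This is the ideal of those elements that, for some $n$, annihilate $\Ext^{\ge n}_R(X,Y)$ for all modules $X$ and $Y$.

\begin{cor}
The cohomology annihilator of $R$ is contained in the parameter ideal $(\xx)$.
\end{cor}

\begin{proof}
An element of this ideal annihilates $\Ext^n_R(X_n,R)$ for some $n>0$, and hence its submodule $R/(\xx)$.
\end{proof}

\end{document}
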